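\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\bg}{\operatorname{big}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\lambda}
\newcommand{\lp}{\lambda^+}

\title{Tall spaces of singular width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe a way of stacking locally compact scattered spaces along a special
Aronszajn tree. With its help we prove that if $\la$ is a singular strong limit
cardinal and $\square^*_\la$ holds, then there is such a space of height $\lp$
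and width $\la$. If, in addition, $\cf\la=\omega$, then we determine all
cardinal sequences, of any length, that start with $\la$ and take only the
values $\la$ and $\lp$. In particular, in $L$ there are spaces of width
$\aleph_\omega$ and of every height below $\omega_{\omega+2}$. For singular
$\la$ of uncountable cofinality we find a new ZFC restriction, which rules out
the analogous description.
\end{abstract}

\maketitle

\section{Introduction}

By an {\em LCS space} we mean a locally compact Hausdorff space that is
scattered, i.e. has no non-empty subspace without isolated points. We write
$\I_\alpha(X)$ for the $\alpha^{\text{th}}$ Cantor--Bendixson level of such a
space $X$. The first $\alpha$ for which this level is empty is the {\em height}
$\htt(X)$. The sizes of the non-empty levels form the {\em cardinal sequence}
of $X$, and their supremum is the {\em width} of $X$. The central problem of
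the subject is to decide which sequences are cardinal sequences. Its basic test
case is the existence of a {\em $\la$-thin-tall} space, that is, of an LCS
space of width $\la$ and height $\lp$.

For $\la=\omega$, Juh\'asz and Weiss \cite{JW} obtained in ZFC spaces of
countable width and of every height below $\omega_2$. For regular $\la$, Koepke
and Mart\'{\i}nez \cite{KM} built a $\la$-thin-tall space from a simplified
$(\la,1)$-morass, and for $\la=\la^{<\la}$ Mart\'{\i}nez \cite{M1} forced spaces
of width $\la$ and of all heights below $\la^{++}$. Juh\'asz, Shelah, Soukup and
Szentmikl\'ossy \cite{JSSS} showed that $\la=\la^{<\la}$ alone yields a space
of height $\lp$ with $\la$ isolated points, though of width $\lp$.

None of these constructions applies to a singular $\la$. One can of course make
a large regular width singular by forcing, but this says nothing about a given
singular cardinal, nor about $L$. The open questions on singular cardinals are
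discussed by Mart\'{\i}nez in \cite{M2}. As far as we know, it has not been
decided even in $L$ whether there is an $\aleph_\omega$-thin-tall space.

In section \ref{sc:stack} we prove that a $\la$-thin-tall space exists whenever
$\la$ is an uncountable strong limit cardinal carrying a weak square sequence
(theorem \ref{tm:thintall}). So in $L$ there is one for every singular $\la$.
The same holds for every singular $\la$, whatever the cardinal arithmetic,
unless there is an inner model with a Woodin cardinal (corollary \ref{cor:K}).

Let us turn to the general problem. Juh\'asz, Soukup and Weiss \cite{JSW}
reduced it to the description of the classes $\mathcal C_\la(\alpha)$ of those
cardinal sequences of length $\alpha$ whose first term $\la$ is also their
least term. Under GCH they described these classes for $\alpha<\omega_2$.
Mart\'{\i}nez and Soukup \cite{MS} showed that, for any given uncountable
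regular $\la$ and $\alpha<\la^{++}$, it is consistent with GCH that
$\mathcal C_\la(\alpha)$ is as large as the elementary restrictions allow.

Our main result, theorem \ref{tm:main}, concerns sequences of {\em all} lengths.
Let $\la>\cf\la=\omega$ be a strong limit cardinal satisfying $\square^*_\la$.
Then a function $f:\alpha\to\{\la,\lp\}$ with $f(0)=\la$ is a cardinal sequence
if and only if $\alpha<\la^{++}$ and $f^{-1}\{\la\}$ contains each of its limit
points $\beta<\alpha$ with $\omega<\cf\beta<\la$. If $2^\la=\lp$, this
determines $\mathcal C_\la(\alpha)$ for every ordinal $\alpha$. The case of a
constant $f$ is the exact analogue of the theorem of Juh\'asz and Weiss.

We do not know how to dispense with the weak square.

\begin{problem}
Is there a $\beth_\omega$-thin-tall space in ZFC?
\end{problem}

The assumption $\cf\la=\omega$, on the other hand, is essential. In section
\ref{sc:unc} we prove in ZFC that if $\la$ is a singular strong limit cardinal
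of uncountable cofinality $\kappa$, then an LCS space with $\la$ isolated points
has at most $\la$ points on level $(2^\kappa)^+$, however large the levels in
between are.

\begin{problem}
Assume $V=L$ and let $\la$ be singular of uncountable cofinality. What are the
classes $\mathcal C_\la(\alpha)$?
\end{problem}

Two ideas of our construction come from \cite{JSSS}. One is to name points by
small fragments of a structure, so that many spaces can share few points. The
other is to derive scatteredness from a well-founded $\cap$-closed family. In
\cite{JSSS} only the low levels are shared. Here all levels have to be shared,
and the special Aronszajn tree serves to keep the resulting intersections
well-founded.

\section{A space of height $\lp$ and of singular width $\la$}\label{sc:stack}

For a point $x$ of an LCS space $X$ we write $\rk x=\alpha$ if
$x\in\I_\alpha(X)$. Thus $\rk x\le\alpha$ iff $x$ has a neighbourhood whose
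other points all have rank less than $\alpha$. Every neighbourhood of $x$
contains infinitely many points of each rank below $\rk x$. On a non-empty
compact set $K\subseteq X$ the rank attains a maximum, denoted by $\rk K$, and
it does so at finitely many points. We also use that LCS spaces are
0-dimensional, that the size of a scattered space is at most its weight, and
that Hausdorff continuous images of compact scattered spaces are scattered.

The first $\alpha$ levels of an LCS space form an open subspace with the same
ranks. Passing to it will be called {\em cutting at $\alpha$}. If
$\mathcal R$ is a ring of sets, then $\St(\mathcal R)$ is the locally compact
space of its ultrafilters. We identify the members of $\mathcal R$ with the
compact open subsets of $\St(\mathcal R)$.

By a theorem of Jensen \cite{Je}, the weak square principle $\square^*_\la$
holds iff there is a special $\lp$-Aronszajn tree, and in $L$ this is so for
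every infinite cardinal $\la$. We use the principle only in this form.

Until theorem \ref{tm:stack} we fix the following objects.
\begin{itemize}
\item An uncountable strong limit cardinal $\la$, its cofinality $\kappa$, and
an increasing sequence $\langle\la_j:j<\kappa\rangle$ of infinite cardinals
with limit $\la$.
\item A tree $T$ of height $\lp$ whose levels $T_\xi$ have size at most $\la$,
and a function $s:T\to\la$ that is one-to-one on every chain. We let $w(t)$ be
the least $j$ with $s(t)<\la_j$.
\item Pairwise distinct sets $e_t\subseteq\la$, for $t\in T$.
\item For each $\xi<\lp$, an LCS space $Y_\xi$ with at most $\la$ isolated
points, and a non-empty compact open set $V_\xi\subseteq Y_\xi$.
\end{itemize}
We name the points so that $\I_0(Y_\xi)=Y_\xi\cap\la$. For $t\in T_\xi$ we also
write $Y_t$ and $V_t$ for $Y_\xi$ and $V_\xi$. We assume that
\begin{equation}\tag{$*$}\label{eq:star}
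\text{either $\kappa=\omega$, or all the $Y_\xi$ are the same space.}
\end{equation}
Finally, we put
\[
\eta_\xi=\rk V_\xi,\qquad h_\xi=\sum_{\zeta<\xi}(\eta_\zeta+1),\qquad
h=\sup_{\xi<\lp}h_\xi .
\]
Note that $h_\xi+\lp\le h$ for all $\xi<\lp$. Our plan is to build a space that
contains $\la$ copies of each $Y_\xi$, starting approximately at level $h_\xi$,
and only few other points.

\begin{definition}
For $t\in T$ and $j<\kappa$ let
\[
\mathcal A_{t,j}=\{V\cap\la_j: V\subseteq Y_t\text{ is compact open}\}.
\]
For $w(t)\le j<\kappa$, the {\em type} $\tau_j(t)$ consists of the ordinal $j$,
called its {\em stage}, and the transfinite list of the quadruples
\[
\bigl\langle s(u),\ e_u\cap\la_j,\ V_u\cap\la_j,\ \mathcal A_{u,j}\bigr\rangle ,
\]
where $u$ runs in increasing order through the nodes $u\le t$ with
$s(u)<\la_j$. The nodes themselves are not recorded.
\end{definition}

\begin{lemma}\label{lm:types}
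\begin{enumerate}[\rm (a)]
\item If $\tau_i(v)=\tau_i(v')$, $u\le v$ and $w(u)\le j\le i$, then
$\tau_j(u)=\tau_j(u')$ for some $u'\le v'$.
\item If $t\ne t'$, then $\tau_j(t)\ne\tau_j(t')$ for all large enough
$j<\kappa$.
\item For each $i<\kappa$ there are fewer than $\la$ types of stage at most $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the node $u$ has an entry in $\tau_i(v)$. Let $u'$ be the node that has
the same entry in $\tau_i(v')$. Then $\tau_i(u)=\tau_i(u')$, and the types of
stage $j$ can be read off from these. Part (b) holds because the last entry of
$\tau_j(t)$ records $e_t\cap\la_j$. For (c), each list has length less than
$\la_i^+$, and its entries come from a set of size $2^{2^{\la_i}}$.
\end{proof}

A {\em letter} of stage $j$ is a triple $\langle\tau,a,b\rangle$, where $\tau$
is a type of stage $j$ and $a,b<\la_j$. A {\em word} is a finite sequence of
letters. Let $W$ be the set of words, and let $W_i$ consist of the words all of
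whose letters have stage less than $i$. Then $|W|=\la$, and $|W_i|<\la$ for
$i<\kappa$.

\begin{definition}\label{df:X}
Let $P=\{\langle t,y,\sigma\rangle:t\in T,\ y\in Y_t,\ \sigma\in W\}$. By
recursion on the height of $t\in T$ we define, for compact open
$V\subseteq Y_t$ and $\sigma\in W$, the {\em basic set}
$U(t,V,\sigma)\subseteq P$. It is the union of $\{t\}\times V\times\{\sigma\}$
and of all the sets
\[
U\bigl(u,V_u,\sigma\cat\langle\tau_j(t),a,s(u)\rangle\bigr),
\]
where $w(t)\le j<\kappa$, $a\in V\cap\la_j$, $u<t$ and $s(u)<\la_j$. The
displayed set is called a {\em son} of $U(t,V,\sigma)$ of stage $j$.

We let $X=\St(\mathcal R)$, where $\mathcal R$ is the ring generated by the
basic sets.
\end{definition}

Since $s$ is one-to-one below $t$, a son is determined by the letter appended
to $\sigma$. Hence distinct sons are disjoint, and the map
$V\mapsto U(t,V,\sigma)$ preserves finite unions, intersections and differences.

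Let $U=U(t,V,\sigma)$. By an {\em overlap} of $U$ we mean a set
$U\cap U(t',V',\sigma)$ with $t'\ne t$.

\begin{lemma}\label{lm:trace}
The intersection of $U$ with any basic set is contained in a son of $U$, or is
an overlap of $U$, or has the form $U(t,V',\sigma)$.
\end{lemma}

\begin{proof}
Let $U'=U(t',V',\sigma')$. The case $\sigma'=\sigma$ is clear. If $\sigma$ and
$\sigma'$ are incomparable, then $U\cap U'$ is empty. If $\sigma'$ properly
extends $\sigma$, then its next letter singles out the only son of $U$ that can
meet $U'$. Suppose that $\sigma$ properly extends $\sigma'$. Following the
additional letters of $\sigma$ one by one, we see that the elements of $U'$
whose word begins with $\sigma$ form either the empty set or a set
$U(u,V_u,\sigma)$. So we are back in the first case.
\end{proof}

To describe the overlaps, observe that every element of
$U\setminus(\{t\}\times V\times\{\sigma\})$ can be written uniquely as
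$\langle t_n,y,\sigma\cat\ell_0\cat\cdots\cat\ell_{n-1}\rangle$, where $n\ge1$,
\[
t=t_0>t_1>\dots>t_n,\qquad \ell_k=\langle\tau_{j_k}(t_k),a_k,s(t_{k+1})\rangle,
\]
$a_0\in V$, $a_k\in V_{t_k}$ for $0<k<n$, and $y\in V_{t_n}$. We call these
data the {\em route} of the element. Order the set
\[
\Pi_t=\{\langle u,j\rangle: u\le t,\ w(u)\le j\le\kappa\}
\]
coordinatewise. For a downward closed $S\subseteq\Pi_t$, let $D(S)$ be the set
of those elements of $U$ that have a route satisfying
\[
\langle t_k,j_k\rangle\in S\ \text{ for all }k<n,\qquad\text{and}\qquad
\langle t_n,\kappa\rangle\in S .
\]
Clearly $D(S)\cap D(S')=D(S\cap S')$.

As $\Pi_t$ lies in a product of two well-orderings, every infinite sequence in
it has a term that is below or equal to a later one. This has two consequences.
First, the downward closed subsets of $\Pi_t$ are well-founded under inclusion.
Second, each of them is determined by the finitely many minimal elements of its
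complement, so there are at most $\la$ of them.

\begin{lemma}\label{lm:overlap}
Every overlap $M$ of $U$ can be written as $M=U(t,V'',\sigma)\cap D(S)$, where
$V''\subseteq V$ is compact open, $S\subseteq\Pi_t$ is downward closed,
$\langle t,\kappa\rangle\notin S$, and there is $i<\kappa$ such that
\begin{equation}\label{eq:bound}
\text{if $\langle u,j\rangle\in S$ and $j\ge i$, then }
\langle u,\kappa\rangle\in S .
\end{equation}
In particular, $j_0<i$ for the route of every element of $M$.
\end{lemma}

\begin{proof}
Let $M=U\cap U(t',V',\sigma)$. We may assume that $M\ne\emptyset$. Then
$\tau_j(t)=\tau_j(t')$ for some $j$. So $s(t)=s(t')$, and the nodes $t,t'$ are
incomparable. Let $S$ consist of
\begin{itemize}
\item the pairs $\langle u,j\rangle\in\Pi_t$ with $j<\kappa$ such that
$\tau_j(u)=\tau_j(u')$ for some $u'\le t'$;
\item the pairs $\langle u,\kappa\rangle$ with $u\le t$ and $u\le t'$.
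\end{itemize}
This set is downward closed by lemma \ref{lm:types}(a), and
$\langle t,\kappa\rangle\notin S$.

We claim that $M$ consists of the elements of $D(S)$ with $a_0\in V'$. An
element of $M$ has routes from both $t$ and $t'$, with the same letters and the
same last node, so it is of this kind. Conversely, take an element of $D(S)$
with $a_0\in V'$. For each $k\le n$ there is a unique $t'_k\le t'$ with
$s(t'_k)=s(t_k)$. By uniqueness, $t'_0=t'$, $t'_n=t_n$, and
$\tau_{j_k}(t'_k)=\tau_{j_k}(t_k)$ for $k<n$. The node $t_{k+1}$ has an entry in
this common type, and it is not the last entry. Hence $t'_{k+1}<t'_k$. The last
entry shows that $a_k\in V_{t'_k}$ for $0<k<n$. So the $t'_k$ give a route from
$t'$ to our element, and the claim is proved.

If all the $Y_\xi$ are the same, we put $V''=V\cap V'$. Otherwise
$\kappa=\omega$, so by lemma \ref{lm:types}(b) there is a largest $j$ with
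$\tau_j(t)=\tau_j(t')$. Then $\mathcal A_{t,j}=\mathcal A_{t',j}$, so there is a
compact open $V^*\subseteq Y_t$ with $V^*\cap\la_j=V'\cap\la_j$. Since
$a_0<\la_j$ throughout $D(S)$, we may put $V''=V\cap V^*$.

It remains to find $i$. Let $v$ be the least node with $v\le t$ and
$v\not\le t'$. At most one node $v'\le t'$ has $s(v')=s(v)$, and $v'\neq v$. So
by lemma \ref{lm:types}(b) there is $i$ with $w(v)\le i<\kappa$ and
$\langle v,i\rangle\notin S$. If $\langle u,j\rangle\in S$ and $j\ge i$, then
$u<v$, because $S$ is downward closed. Thus $\langle u,\kappa\rangle\in S$.
\end{proof}

From now on we also view $U$ as a compact open subset of $X$. Its {\em core}
$C(U)$ is the closed set of those points of $U$ that lie in no son of $U$. By
lemma \ref{lm:trace}, a point of $C(U)$ has a neighbourhood base consisting of
Boolean combinations of sons, overlaps and sets $U(t,V',\sigma)$. The sets of
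the last two kinds separate the points of $C(U)$. Since $T$ is well-founded,
every point of $U$ lies in the core of a basic set obtained from $U$ by passing
to a son finitely many times.

\begin{lemma}\label{lm:scat}
$X$ is an LCS space.
\end{lemma}

\begin{proof}
We show by induction on the height of $t$ that $U=U(t,V,\sigma)$ is scattered.
The sons of $U$ are open and scattered, so it suffices to consider $C(U)$.

Let $\mathcal D$ be the algebra of subsets of $U$ generated by the sets $D(S)$.
We first check that $\St(\mathcal D)$ is scattered, arguing as in
\cite[lemma 2.2]{JSSS}. Let $F\subseteq\St(\mathcal D)$ have at least two
elements. Then some member of $F$ contains some $D(S)$, and we take a minimal
such $S$. If $D(S)\in q\in F$, then by minimality $D(S')\in q$ iff
$S\subseteq S'$. Thus $D(S)$ isolates a point of $F$.

Let $\mathcal E$ be the algebra generated by $\mathcal D$ and the sets
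$U(t,V',\sigma)$ with $V'\subseteq V$. Then $\St(\mathcal E)$ embeds into
$V\times\St(\mathcal D)$, so it is scattered. Hence so is its continuous image
$\St(\mathcal E\cap\mathcal R)$. By lemma \ref{lm:overlap}, the algebra
$\mathcal E\cap\mathcal R$ separates the points of $C(U)$. So $C(U)$ embeds into
$\St(\mathcal E\cap\mathcal R)$.
\end{proof}

Every $p\in P$ determines the point $\{A\in\mathcal R:p\in A\}$ of $X$. This
point lies in the core of $U(t,V,\sigma)$ iff $p=\langle t,y,\sigma\rangle$ for
some $y\in V$. So distinct elements of $P$ give distinct points, and we regard
$P$ as a subset of $X$. The points of $X\setminus P$ will be called
{\em shadows}.

A point of $C(U)$ that lies in no overlap of $U$ is determined by the sets
$U(t,V',\sigma)$ containing it. So it is one of the points
$\langle t,y,\sigma\rangle$. Consequently, every shadow in $C(U)$ lies in an
overlap of $U$.

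\begin{lemma}\label{lm:few}
For $\xi<\lp$, let $Z_\xi$ be the set of shadows that lie in some
$U(t,V,\sigma)$ with $t$ of height at most $\xi$. Then $|Z_\xi|\le\la$.
\end{lemma}

\begin{proof}
Each point of $Z_\xi$ lies in $M\cap C(U)$, where $U=U(t,V,\sigma)$, the height
of $t$ is at most $\xi$, and $M$ is an overlap of $U$. There are $\la$ choices
for $t$ and $\sigma$. Given these, and in the notation of lemma
\ref{lm:overlap}, the set $M$ is determined by $S$ and $V''\cap\la_i$. So is
$M\cap C(U)$, because only sons of stage less than $i$ with $a\in V''$ can meet
$M$. Hence there are at most $\la$ such sets.

The points of $M\cap C(U)$ are separated by the traces of $\mathcal E\cap
\mathcal R$ on $M$. These belong to the algebra generated by the sets
$M\cap D(S')$ and $M\cap U(t,V',\sigma)$, and the latter depend only on
$V'\cap\la_i$. So the compact scattered space $M\cap C(U)$ has weight, and
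therefore size, at most $\la$.
\end{proof}

Next we estimate the ranks. In what follows, $\rk y$ is computed in $Y_\xi$.

\begin{lemma}\label{lm:rank}
For each $\xi<\lp$ there is $\delta_\xi<\lp$ such that all points of $Z_\xi$
have rank less than $h_\xi+\delta_\xi$, and
\[
h_\xi+\rk y\ \le\ \rk\langle t,y,\sigma\rangle\ \le\ h_\xi+\delta_\xi+\rk y
\]
whenever $t\in T_\xi$, $y\in Y_\xi$ and $\sigma\in W$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. Note that $y\mapsto\langle t,y,\sigma\rangle$ embeds
$Y_\xi$ into $X$. So the lower bound follows by induction on $\rk y$, once it is
known for isolated $y$.

Let $y$ be isolated. Every neighbourhood of $\langle t,y,\sigma\rangle$ contains
a set obtained from $U(t,\{y\},\sigma)$ by removing finitely many sons and
overlaps. By lemma \ref{lm:overlap}, it contains all sons of large enough stage.
Hence for each $\zeta<\xi$ it contains a set $U(u,V_u,\pi)$ with $u\in T_\zeta$.
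This set omits $\langle t,y,\sigma\rangle$ and has rank at least
$h_\zeta+\eta_\zeta$. Therefore $\rk\langle t,y,\sigma\rangle\ge h_\xi$.

For the upper bounds, let $P_\xi$ be the set of all $\langle u,y,\pi\rangle$
such that $u$ has height less than $\xi$ and $y\in V_u$. For $\zeta<\xi$ we have
\[
h_\zeta+\delta_\zeta+\eta_\zeta<h_\xi+\lp,
\]
since $\delta_\zeta+\eta_\zeta$ is either equal to $\eta_\zeta$ or less than
$\lp$. As $|\xi|\le\la$, there is $\theta<h_\xi+\lp$ above the ranks of all
points of $P_\xi$.

A point of $Z_\xi$ lies in an overlap $M\subseteq P_\xi\cup Z_\xi$. The compact
open set $M$ meets every level up to $\rk M$, and by lemma \ref{lm:few} it has
at most $\la$ points of rank at least $\theta$. So $\rk M<\theta+\lp$. Using
lemma \ref{lm:few} again, we find $\delta_\xi<\lp$ such that all points of
$P_\xi\cup Z_\xi$ have rank less than $h_\xi+\delta_\xi$. Finally,
\[
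U(t,V,\sigma)\subseteq(\{t\}\times V\times\{\sigma\})\cup P_\xi\cup Z_\xi,
\]
so the upper bound follows by induction on $\rk y$.
\end{proof}

Lemma \ref{lm:few} does not yet bound the width of $X$, because basic sets with
high nodes may contain shadows of low rank. The next lemma says that these are
shared.

\begin{lemma}\label{lm:low}
For each $\xi<\lp$ there are at most $\la$ shadows of rank less than $h_\xi$.
\end{lemma}

\begin{proof}
Let $x$ be such a shadow, say $x\in C(U)$ with $U=U(t,V,\sigma)$. It has a
neighbourhood $N$ with $\rk N<h_\xi$ that is contained in an overlap of $U$ and
is a Boolean combination of finitely many sons, overlaps and sets
$U(t,V',\sigma)$. Choose $i<\kappa$ so large that $\sigma\in W_i$, these sons
have stage less than $i$, and (\ref{eq:bound}) holds for all the overlaps
mentioned.

Consider an element $p$ of $U$ with a route in which $j_0<i$. All elements of
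$N\cap P$ are of this kind. Let $m$ be the least $k$ with $j_k\ge i$, or $m=n$
if there is no such $k$. Put
\[
p^*=\langle t_m,\ \sigma\cat\ell_0\cat\cdots\cat\ell_{m-1}\rangle .
\]
We claim that whether $p\in N$ depends only on $p^*$. Membership in a son or in
a set $U(t,V',\sigma)$ depends only on $\ell_0$. If $S$ is downward closed and
satisfies (\ref{eq:bound}), then $p\in D(S)$ iff
$\langle t_k,j_k\rangle\in S$ for all $k<m$ and
$\langle t_m,\kappa\rangle\in S$. This proves the claim.

Let $U^i(u,\pi)$ denote the subset of $P$ obtained from $U(u,V_u,\pi)$ by
removing all its sons of stage less than $i$. By the claim,
\[
N\cap P=\bigcup\{U^i(u,\pi):\langle u,\pi\rangle\in H\},
\qquad\text{where }H=\{p^*:p\in N\cap P\}.
\]
If $\langle u,\pi\rangle\in H$, then $N$ contains a point
$\langle u,y,\pi\rangle$. So $u$ has height less than $\xi$, by lemma
\ref{lm:rank}. It follows that
\[
H\subseteq\{u\le t^*:s(u)<\la_i\}\times W_i
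\]
for some $t^*\le t$ of height at most $\xi$. The set on the right has size less
than $\la$, and $\la$ is a strong limit. So there are at most $\la$
possibilities for $\langle i,t^*,H\rangle$, and hence for $N$. Each such $N$
contains at most $\la$ shadows by lemma \ref{lm:few}.
\end{proof}

Let us sum up the construction.

\begin{theorem}\label{tm:stack}
Let $\la$ be an uncountable strong limit cardinal satisfying $\square^*_\la$.
Let $Y_\xi$, $V_\xi$, $h_\xi$ and $h$ be as above, with {\rm(\ref{eq:star})}.
Assume that $|\I_\gamma(Y_\xi)|\le\la$ for all $\gamma,\xi<\lp$. Then there is
an LCS space $X$ with $\htt(X)\ge h$ such that, for every ordinal $\beta$,
\[
\la+|\I_\beta(X)|=\la+\bigl|\{\langle\xi,y\rangle:y\in Y_\xi,\ \rk y\ge\lp,\
h_\xi+\rk y=\beta\}\bigr| .
\]
\end{theorem}

\begin{proof}
Take the space $X$ of definition \ref{df:X}. By lemma \ref{lm:rank} we have
$\htt(X)\ge h$. If $y\in Y_\xi$ and $\rk y\ge\lp$, then
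$\delta_\xi+\rk y=\rk y$. So the $\la$ points $\langle t,y,\sigma\rangle$ with
$t\in T_\xi$ have rank exactly $h_\xi+\rk y$.

All the other points of $X$ have rank less than $h$. Fix $\beta<h$. By lemma
\ref{lm:low}, at most $\la$ shadows have rank $\beta$. Suppose that
$\langle t,y,\sigma\rangle$ has rank $\beta$, where $t\in T_\xi$ and
$\rk y<\lp$. Then $h_\xi+\rk y\le\beta<h_\xi+\lp$. This leaves at most $\la$
values for $\xi$, and for each of them at most $\la$ values for $\rk y$. So there
are at most $\la$ such points.
\end{proof}

\begin{theorem}\label{tm:thintall}
If $\la$ is an uncountable strong limit cardinal and $\square^*_\la$ holds, then
there is an LCS space of height $\lp$ all of whose levels have size $\la$.
\end{theorem}

\begin{proof}
Apply theorem \ref{tm:stack} with $Y_\xi=V_\xi=\{0\}$ for all $\xi$. Cut the
resulting space at $\lp$ and take the topological sum of $\la$ copies.
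\end{proof}

\begin{corollary}\label{cor:K}
If there is no inner model with a Woodin cardinal, in particular if $V=L$, then
there is a $\la$-thin-tall space for every singular cardinal $\la$.
\end{corollary}

\begin{proof}
Under this assumption the core model $K$ exists, satisfies GCH, and computes the
successor of every singular cardinal correctly \cite{JS}. Moreover,
$\square_\la$ holds in $K$ \cite{SZ}. As $\la$ is a strong limit cardinal in $K$,
theorem \ref{tm:thintall} gives a $\la$-thin-tall space $X$ in $K$.

Let $\mathcal R$ be its ring of compact open sets. No new ultrafilters of
$\mathcal R$ appear in $V$. Indeed, given an ultrafilter, choose a member of it
with the least rank and, subject to this, the fewest points of that rank. This
member has just one such point, and the ultrafilter consists of the
neighbourhoods of that point. So $\mathcal R$ is still a base of compact open
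sets on $X$, and the ranks are unchanged.
\end{proof}

\section{The cardinal sequences above a bottom of countable cofinality}
\label{sc:all}

In this section $\la$ is a strong limit cardinal with $\la>\cf\la=\omega$. We
call an LCS space {\em thin} if its width is at most $\la$, and we put
\[
\bg(X)=\{\beta:|\I_\beta(X)|>\la\}.
\]
We begin with the necessary condition. It is the standard counting argument, cf.
\cite{JSW}, and is included for completeness.

\begin{lemma}\label{lm:nec}
Let $X$ be an LCS space and $\omega<\cf\beta<\la$. If $\beta\setminus\bg(X)$ is
cofinal in $\beta$, then $\beta\notin\bg(X)$.
\end{lemma}

\begin{proof}
Fix a cofinal set $A\subseteq\beta\setminus\bg(X)$ of size $\cf\beta$. Write
$\bigcup_{\alpha\in A}\I_\alpha(X)=\bigcup_{n<\omega}E_n$ with $|E_n|<\la$. For
$x\in\I_\beta(X)$, choose a compact open neighbourhood $U_x$ whose other points
have rank less than $\beta$. It meets every level below $\beta$. So for some $n$
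the ranks of the points of $U_x\cap E_n$ are cofinal in $\beta$. The pair
$\langle n,U_x\cap E_n\rangle$ determines $x$, because for $x\ne x'$ the ranks
in the compact set $U_x\cap U_{x'}$ are bounded below $\beta$. There are only
$\la$ such pairs.
\end{proof}

Suppose that $\cf\alpha=\lp$. By a {\em division} of $\alpha$ we mean a
continuous increasing sequence $\langle h_\xi:\xi<\lp\rangle$ with limit
$\alpha$, such that $h_0=0$ and every $h_{\xi+1}$ is a successor ordinal. We then
define $\eta_\xi$ by $h_{\xi+1}=h_\xi+\eta_\xi+1$, in agreement with the notation
of section \ref{sc:stack}. Note that $\eta_\xi+1<\alpha$.

\begin{theorem}\label{tm:heights}
If $\square^*_\la$ holds, then there is a thin LCS space of every height
$\alpha<\la^{++}$.
\end{theorem}

\begin{proof}
We use induction on $\alpha$. The cases $\alpha\le1$ are trivial. If
$\alpha=\beta+1>1$, take the one-point compactification of the sum of $\omega$
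copies of a thin space of height $\beta$. If $\alpha$ is a limit of cofinality
less than $\la$, take a sum of $\cf\alpha$ thin spaces whose heights are cofinal
in $\alpha$.

If $\cf\alpha=\lp$, fix a division of $\alpha$. Let $Y_\xi$ be a thin space of
height $\eta_\xi+1$, and let $V_\xi\subseteq Y_\xi$ be compact open of rank
$\eta_\xi$. Apply theorem \ref{tm:stack} and cut at $\alpha$. The result is thin,
because for each $\beta<\alpha$ there are at most $\la$ indices $\xi$ with
$h_\xi\le\beta$.
\end{proof}

We now have to enlarge prescribed levels. The levels of cofinality $\lp$ are
handled by the same method.

\begin{lemma}\label{lm:plus}
Assume $\square^*_\la$. Let $\alpha<\la^{++}$, and let $B\subseteq\alpha$ consist
of ordinals of cofinality $\lp$. Then there is an LCS space $X$ of height
$\alpha$ and width at most $\lp$ with $\bg(X)=B$.
\end{lemma}

\begin{proof}
First let $\alpha=\beta+1$ and $B=\{\beta\}$. Fix a division of $\beta$, and
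define $\gamma_\xi$ by $h_\xi+\gamma_\xi=\beta$. Then $\gamma_\xi\ge\lp$ and
$\gamma_\xi>\eta_\xi$. By theorem \ref{tm:heights} there is a thin space $Y_\xi$
of height $\gamma_\xi+1$. Let $V_\xi\subseteq Y_\xi$ be compact open of rank
$\eta_\xi$, apply theorem \ref{tm:stack}, and cut at $\alpha$. Every $Y_\xi$
contributes to level $\beta$, which therefore has size $\lp$. At most $\la$ of
them contribute to any given lower level. So $\bg(X)=\{\beta\}$.

We prove the general statement by induction on $\alpha$. If $\alpha=\beta+1$,
take the sum of a space for $\langle\beta,B\cap\beta\rangle$, a thin space of
height $\alpha$ and, in case $\beta\in B$, the space just constructed. If
$\alpha$ is a limit of cofinality less than $\la$, take the sum of spaces for
$\langle\beta,B\cap\beta\rangle$, where $\beta$ runs through a cofinal set of
size $\cf\alpha$.

If $\cf\alpha=\lp$, fix a division of $\alpha$ and let
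\[
B_\xi=\{\gamma\le\eta_\xi:h_\xi+\gamma\in B\}.
\]
No $h_\xi$ has cofinality $\lp$, so all members of $B_\xi$ do. By the induction
hypothesis there is a space $Y_\xi$ for $\langle\eta_\xi+1,B_\xi\rangle$. Its
levels below $\lp$ have size at most $\la$. Choose a compact open
$V_\xi\subseteq Y_\xi$ of rank $\eta_\xi$, apply theorem \ref{tm:stack}, and cut
at $\alpha$.
\end{proof}

The remaining levels can be enlarged in any thin space, without the tree. Adding
single points along an almost disjoint family of $\omega$-sequences is a familiar
device, see \cite{JSSS,JSW}. To add a whole interval of levels at once, we
approximate a well-founded tree by trees of finite height.

\begin{lemma}\label{lm:surgery}
Assume that there is a thin LCS space $X_0$ of height $\alpha<\la^{++}$. Let
$\mathcal J$ be a family of subsets of $\alpha$, each of which is
\begin{enumerate}[\rm (i)]
\item a singleton $\{\beta\}$, where $\beta$ is a successor or
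$\cf\beta=\omega$, or
\item a non-empty interval $[\beta+\omega,\gamma]$.
\end{enumerate}
Then there is an LCS space $X$ of height $\alpha$ and width at most $\lp$ with
$\bg(X)=\bigcup\mathcal J$.
\end{lemma}

\begin{proof}
For $n<\omega$ let $R_n$ be the set of sequences from $\la$ of length at most
$n$. For $r\in R_n$ let $[r]_n$ be the set of extensions of $r$ in $R_n$,
including $r$. Give $R_n$ the topology generated by these sets and their
complements. It is a compact scattered space, obtained by $n$ times forming the
one-point compactification of a sum of $\la$ copies. The rank of $r$ in it is
$n-|r|$. Let
\[
X_1=\bigoplus_{\langle n,\nu\rangle\in\omega\times\la}
\{\langle n,\nu\rangle\}\times X_0\times R_n .
\]
The point of the summand $\langle n,\nu\rangle$ with coordinates $x$ and $r$ has
rank $\rk x+(n-|r|)$. Hence $X_1$ is thin.

We may assume $\mathcal J\ne\emptyset$. List it as
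$\langle J_\iota:\iota<\lp\rangle$, with each member occurring $\lp$ times.
Since $\la^\omega\ge\lp$, coding initial segments gives pairwise eventually
different functions $a_\iota:\omega\to\la$, for $\iota<\lp$. For each $\iota$ we
define some clopen subsets of $X_1$, all contained in the summands indexed by
the graph of $a_\iota$.

Suppose that $J_\iota=\{\beta\}$ is as in (i). Choose compact open sets
$K_n\subseteq X_0$ of non-decreasing ranks with $\sup_n(\rk K_n+1)=\beta$, and
sequences $r_n\in R_n$ of length $n$. Put
\[
G^\iota=\bigcup_{n<\omega}\{\langle n,a_\iota(n)\rangle\}\times K_n\times\{r_n\}.
\]

Otherwise $J_\iota=[\beta+\omega,\beta+\omega+\varepsilon]$ for some
$\varepsilon$. Choose a compact open $K\subseteq X_0$ of rank $\beta$, and
pairwise eventually different functions $b_d:\omega\to\la$, for
$d\in\varepsilon\times\omega$. Let $Q$ be the tree of all finite sequences
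$q=\langle d_1,\dots,d_m\rangle$ from $\varepsilon\times\omega$ whose first
coordinates strictly decrease. Let $\varepsilon(q)$ be the first coordinate of
$d_m$, with $\varepsilon(\emptyset)=\varepsilon$. Write
$q^n=\langle b_{d_1}(n),\dots,b_{d_m}(n)\rangle$, and put
\[
G^\iota_q=\bigcup_{n\ge m}\{\langle n,a_\iota(n)\rangle\}\times K\times[q^n]_n .
\]
If $q'$ extends $q$, then $G^\iota_{q'}\subseteq G^\iota_q$. If $q$ and $q'$ are
incomparable, then these two sets meet in only finitely many summands, so their
intersection is compact. The same is true of any two of our sets that belong to
different indices $\iota$.

Let $X_2$ be the Stone space of the ring generated by all these sets and the
compact open subsets of $X_1$. Then $X_1$ is an open subspace of $X_2$. Consider
an ultrafilter that contains no compact subset of $X_1$. It contains new sets
for exactly one $\iota$. If $\iota$ is of the second kind, then the $q$ with
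$G^\iota_q$ in the ultrafilter are the initial segments of a single member of
$Q$, because $Q$ has no infinite branch. So $X_2\setminus X_1$ consists of the
following points.
\begin{itemize}
\item For $\iota$ of the first kind, a point $p^\iota$. Its basic neighbourhoods
are $G^\iota$ minus a compact open subset of $X_1$.
\item For $\iota$ of the second kind, a point $p^\iota_q$ for each $q\in Q$. Its
basic neighbourhoods are $G^\iota_q$ minus a compact open subset of $X_1$ and
finitely many sets $G^\iota_{q\cat d}$.
\end{itemize}

Clearly $\rk p^\iota=\beta$. In the second case, all points of
$G^\iota_q\cap X_1$ have rank less than $\beta+\omega$. Every neighbourhood of
$p^\iota_q$ contains $\{\langle n,a_\iota(n)\rangle\}\times K\times\{q^n\}$ for
all large $n$, and so it contains points of ranks cofinal in $\beta+\omega$. For
each $\zeta<\varepsilon(q)$ it also contains
$p^\iota_{q\cat\langle\zeta,k\rangle}$ for almost all $k$. The only new points in
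$G^\iota_q$ are the $p^\iota_{q'}$ with $q'$ extending $q$. By induction on
$\varepsilon(q)$ we get
\[
\rk p^\iota_q=\beta+\omega+\varepsilon(q).
\]

Thus $X_2$ is scattered. The index $\iota$ contributes at most $\lp$ new points,
and the set of their ranks is exactly $J_\iota$. Since each member of
$\mathcal J$ was listed $\lp$ times, it remains only to cut $X_2$ at $\alpha$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{tm:main}
Let $\la>\cf\la=\omega$ be a strong limit cardinal satisfying $\square^*_\la$.
For a function $f:\alpha\to\{\la,\lp\}$ with $f(0)=\la$, the following are
equivalent.
\begin{enumerate}[\rm (a)]
\item $f$ is the cardinal sequence of an LCS space.
\item $\alpha<\la^{++}$, and $f(\beta)=\la$ whenever $\beta<\alpha$,
$\omega<\cf\beta<\la$ and $\beta\cap f^{-1}\{\la\}$ is cofinal in $\beta$.
\end{enumerate}
If also $2^\la=\lp$, then for every ordinal $\alpha>0$ these functions are
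exactly the members of $\mathcal C_\la(\alpha)$.
\end{theorem}

\begin{proof}
Here (a) is understood for lengths $\alpha<\la^{++}$ when $2^\la>\lp$; when
$2^\la=\lp$, this bound is automatic. Indeed, a compact open set is determined by
the isolated points in it. So an LCS space with $\la$ isolated points has weight,
and hence size, at most $2^\la$. If $2^\la=\lp$, it therefore has height less
than $\la^{++}$ and width at most $\lp$. Together with lemma \ref{lm:nec}, this
gives (a)$\Rightarrow$(b), and it reduces the last statement to the equivalence.

Assume (b) and let $B=f^{-1}\{\lp\}$. Lemma \ref{lm:plus} gives a space $X'$ with
\[
\bg(X')=\{\beta\in B:\cf\beta=\lp\}.
\]
For every other $\gamma\in B$ we choose a set $J_\gamma$ as in lemma
\ref{lm:surgery} with $\gamma\in J_\gamma\subseteq B$. If $\gamma$ is a successor
or $\cf\gamma=\omega$, we take $J_\gamma=\{\gamma\}$. Otherwise
$\omega<\cf\gamma<\la$, so by (b) there is $\beta<\gamma$ with
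$[\beta,\gamma]\subseteq B$. Then we take $J_\gamma=[\beta+\omega,\gamma]$.

By theorem \ref{tm:heights} and lemma \ref{lm:surgery}, there is a space $X''$
with $\bg(X'')=\bigcup_\gamma J_\gamma$. Both $X'$ and $X''$ have height $\alpha$
and width at most $\lp$. So the sum of $\la$ copies of $X'\oplus X''$ has
cardinal sequence $f$.
\end{proof}

We stress the convention made at the start of this proof, which also applies to
the summary in the introduction. If $2^\la>\lp$, we make no claim about
sequences of length $\la^{++}$ or more.

For $\alpha<\lp$ the proof does not use $\square^*_\la$, since no ordinal of
cofinality $\lp$ occurs in it. In $L$ all the hypotheses hold at every
uncountable cardinal of countable cofinality, and we obtain the following.

\begin{corollary}
Assume $V=L$ and $\la>\cf\la=\omega$. Then, for every ordinal $\alpha>0$, the
class $\mathcal C_\la(\alpha)$ consists of the functions
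$f:\alpha\to\{\la,\lp\}$ with $f(0)=\la$ that satisfy condition {\rm(b)} of
theorem \ref{tm:main}.
\end{corollary}

\section{A restriction above a bottom of uncountable cofinality}\label{sc:unc}

Suppose now that $\la$ is a singular strong limit cardinal of uncountable
cofinality $\kappa$. The natural analogue of condition (b) asks that
$f^{-1}\{\la\}$ be closed under successors, and under limits whose cofinality is
less than $\la$ and different from $\kappa$. Under GCH this is the correct
condition for lengths below $\omega_2$, by \cite{JSW}. We show that it is not
sufficient in general. The proof uses the rank introduced by Galvin and Hajnal
\cite{GH}.

\begin{theorem}\label{tm:GH}
Let $\la$ be a singular strong limit cardinal with $\kappa=\cf\la>\omega$, and
let $\mu=(2^\kappa)^+$. If $X$ is an LCS space with $|\I_0(X)|\le\la$, then
$|\I_\mu(X)|\le\la$.
\end{theorem}

\begin{proof}
Write $\I_0(X)$ as an increasing union of sets $A_j$, for $j<\kappa$, each of
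size less than $\la$. Let $K_j$ be the closure of $A_j$. Then $|K_j|<\la$, so it
suffices to prove $\I_\mu(X)\subseteq\bigcup_{j<\kappa}K_j$.

Suppose that $x\in\I_\mu(X)$ lies in no $K_j$. Let $U$ be a compact open
neighbourhood of $x$ whose other points have rank less than $\mu$. All ranks are
computed in $X$, and we put $\rk\emptyset=0$. Each $U\cap K_j$ is compact and
omits $x$. Hence there is $\gamma<\mu$ with $\rk(U\cap K_j)<\gamma$ for all
$j<\kappa$.

Order the functions from $\kappa$ to $\gamma$ by strict domination on a final
segment of $\kappa$. This order is well-founded, because $\kappa$ is regular and
uncountable. Let $\|g\|$ be the rank of $g$ in it. There are at most $2^\kappa$
such functions, so $\|g\|<\mu$ for all $g$.

Call $\vec V=\langle V_j:j<\kappa\rangle$ a {\em $\beta$-sequence} if it has only
countably many distinct terms and each term is a non-empty compact open subset of
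$U$ of rank at least $\beta$. Put $g_{\vec V}(j)=\rk(V_j\cap K_j)$. We prove by
induction on $\beta$ that $\|g_{\vec V}\|\ge\beta$ for every $\beta$-sequence
$\vec V$.

Let $\beta'<\beta$. Each term $V$ of $\vec V$ contains infinitely many points of
rank $\beta'$. So it contains pairwise disjoint non-empty compact open sets
$V^n$, for $n<\omega$, of rank $\beta'$. Altogether these are countably many
sets, and each of them contains an isolated point. Hence for all large $j$ they
all meet $K_j$. For such $j$, only finitely many points of $V_j\cap K_j$ have
rank $g_{\vec V}(j)$. We let $V'_j$ be one of the sets $(V_j)^n$ that avoids
these points. For the other $j$ we let $V'_j=(V_j)^0$. Then $\vec V'$ is a
$\beta'$-sequence, and $g_{\vec V'}(j)<g_{\vec V}(j)$ for all large $j$. So
$\|g_{\vec V}\|>\|g_{\vec V'}\|\ge\beta'$, which completes the induction.

The constant sequence with value $U$ is a $\mu$-sequence. Its function therefore
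has rank at least $\mu$, a contradiction.
\end{proof}

For example, assume GCH and let $\la=\aleph_{\omega_1}$. Consider the sequence of
length $\omega_3+1$ that has value $\la$ below $\omega_1$ and value $\lp$ from
$\omega_1$ on. It satisfies the closure conditions above, but by theorem
\ref{tm:GH} it is not the cardinal sequence of any LCS space.

\end{document}
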